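\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{pf}{\noindent{\sc Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}

\begin{document}

\title{Infinite permutations of maximal pattern complexity below $2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avgustinovich, Frid, Kamae and Salimov proved that the maximal pattern complexity $p^*_\alpha(n)$ of an aperiodic infinite permutation is at least $n$, and is identically $n$ only for Sturmian permutations. We describe all aperiodic permutations with $\liminf p^*_\alpha(n)/n<2$. They come from circle rotations and satisfy $p^*_\alpha(n)=\lambda n+O(1)$, and the possible values of $\lambda$ form an increasing sequence of rationals $1,\frac43,\frac32,\ldots$ tending to $2$. In particular, either $p^*_\alpha(n)\geq\frac43n-O(1)$, or $\alpha$ is ultimately a Sturmian permutation interleaved with a periodic one. The constants $\frac43$ and $2$ are optimal.
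\end{abstract}

\section{Permutations and their patterns}

An {\em infinite permutation} $\alpha=\alpha_0\alpha_1\cdots$ is a linear order on $\N=\{0,1,\ldots\}$; every sequence of distinct reals represents one. As in \cite{afks}, the symbol $\gamma_{ij}\in\{<,>\}$ is the relation between $\alpha_i$ and $\alpha_j$. The word $\gamma_d=(\gamma_{n,n+d})_{n\in\N}$ is the $d$th {\em row} of $\alpha$. A {\em shift} of $\alpha$ is obtained by deleting finitely many initial entries. We call $\alpha$ {\em ultimately periodic} if for some $t>0$ we have $\gamma_{ij}=\gamma_{i+t,j+t}$ for all large $i,j$, and {\em aperiodic} otherwise.

A {\em window} is a finite non-empty set $T\subset\Z$. If $T+x\subset\N$, the order of the entries $\alpha_{x+t}$, $t\in T$, is the {\em $T$-pattern} of $\alpha$ at the position $x$. Let $p_\alpha(T)$ be the number of $T$-patterns of $\alpha$. The {\em maximal pattern complexity} of $\alpha$ is the non-decreasing function
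\[p^*_\alpha(n)=\max_{\#T=n}p_\alpha(T).\]
Passing to a shift changes it by $O(1)$. Kamae and Zamboni introduced this function for words and found its least growth.

\begin{theorem}\label{t:kz}{\rm\cite{kz}}
If a word $w$ on a finite alphabet is not ultimately periodic, then $p^*_w(n)\geq2n$ for all $n$.
\end{theorem}

For permutations the minimum is lower. Let $w$ be a Sturmian word on $\{0,1\}$, and let $x,y>0$. Suppose that the numbers $a_i$ are distinct, where $a_{i+1}-a_i$ equals $x$ if $w_i=0$ and $-y$ if $w_i=1$. The permutation they represent is called {\em Sturmian}. Our starting point is the theorem of Avgustinovich, Frid, Kamae and Salimov.

\begin{theorem}\label{t:afks}{\rm\cite{afks}}
Every aperiodic permutation $\alpha$ has $p^*_\alpha(n)\geq n$ for all $n$. Equality holds for all $n$ exactly when $\alpha$ is Sturmian.
\end{theorem}

We know of no description of permutations of higher maximal pattern complexity; see the survey \cite{frid}, and \cite{afp} for a related result on factor complexity. For words, Le, Pavlov and Schlortt \cite{lps} showed that recurrent aperiodic binary words with $\liminf p^*_w(n)/n<\infty$ come from circle rotations or Toeplitz subshifts, and classified the recurrent words with $p^*_w(n)\equiv2n$. Such results do not transfer directly, since a permutation has infinitely many rows and can be aperiodic even if each of them is periodic.

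Here we extend Theorem \ref{t:afks} to the whole range $\liminf p^*_\alpha(n)/n<2$, with no recurrence assumption. We show that every aperiodic permutation in this range ultimately comes from a rotation of finitely many circles, with all discontinuities on one orbit, and that $p^*_\alpha(n)=\lambda n+O(1)$. The possible numbers $\lambda$ are rational and accumulate only at $2$; the three lowest are $1$, $4/3$ and $3/2$. The permutations with $\lambda=1$ are exactly those of the next section. These results are collected in Theorem \ref{t:main}.

\section{Quasi-Sturmian permutations}

Borrowing a term used for words, we call $\alpha$ {\em quasi-Sturmian} if for some $q\geq1$ it has a shift $\beta$ such that
\begin{itemize}
\item the permutation $\beta_0\beta_q\beta_{2q}\cdots$ is Sturmian;
\item $\beta_i<\beta_j\Longleftrightarrow\beta_{i+q}<\beta_{j+q}$ whenever $i$ and $j$ are not both divisible by $q$.
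\end{itemize}

\begin{lemma}\label{l:qs}
A quasi-Sturmian permutation has $p^*_\alpha(n)=n+O(1)$.
\end{lemma}
\begin{pf}
Let a window $T$ have $n_r$ elements congruent to $r$ modulo $q$. At the positions $x\equiv-r$, the $T$-pattern of $\beta$ is determined by its restriction to these elements. So Theorem \ref{t:afks} gives $p_\beta(T)\leq\sum_r\max(n_r,1)\leq\#T+q$. It also gives the lower bound.
\end{pf}

\section{One-orbit permutations}\label{s:rot}

Let $G=(\mathbb R/\Z)\times(\Z/q\Z)$ and $g=(\theta,1)$, where $\theta$ is irrational. Thus $G$ consists of $q$ circles, which we put at distance $1$ from each other. For $x\in\Z$ we call the point $xg$ the {\em cut} $x$. Two cuts lie on the same circle if and only if they are congruent modulo $q$.

Replace each cut $x$ by a left copy $x^-$ and a right copy $x^+$. This gives a compact space $\Omega$ in which the arcs $[x^+,y^-]$ form a base. The rotation by $g$ induces a homeomorphism $R$ of $\Omega$ all of whose forward orbits are dense. The continuous maps $f$ from $\Omega$ to a finite set are the step functions whose steps end at cuts. We say that $f$ {\em jumps} at $x$ if $f(x^-)\neq f(x^+)$.

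\begin{lemma}\label{l:inj}
If such a map $f$ has a jump, then the coding $\omega\mapsto(f(R^n\omega))_{n\in\Z}$ is injective.
\end{lemma}
\begin{pf}
Suppose that points lying over $h,h'\in G$ have the same coding. Orbits are dense, so the translation by $h'-h$ preserves the set of jumps. This set is a finite non-empty subset of $\Z g$, whence $h=h'$. The points $x^-$ and $x^+$ are separated by a power of $R$ taking $x$ to a jump.
\end{pf}

We call $\alpha$ a {\em one-orbit permutation} if for some $\Omega$ and some $\omega_0\in\Omega$
\[\gamma_{n,n+d}=f_d(R^n\omega_0)\qquad(n\geq0,\ d\geq1),\]
where the maps $f_d:\Omega\to\{<,>\}$ are continuous and at least one of them has a jump. By density, the same formula with any $\omega\in\Omega$ defines a linear order $\prec_\omega$ on $\Z$. The $T$-patterns of $\alpha$ are exactly the restrictions of these orders to $T$. By Lemma \ref{l:inj}, $\alpha$ is aperiodic. By the same lemma and compactness, any continuous map from $\Omega$ to a finite set is determined by the $T$-pattern of $\prec_\omega$ for some window $T$.

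The {\em jump graph} $\Gamma$ of $\alpha$ consists of the pairs of integers on which $\prec_{0^-}$ and $\prec_{0^+}$ disagree. In other words, $\{u,u+d\}$ is an edge if and only if $f_d$ jumps at $u$; we then say that $d$ is a {\em length} of $\Gamma$. Renumbering the cuts translates $\Gamma$, and we shall do so freely.

For any family $\Gamma$ of one- or two-element subsets of $\Z$, put
\[Y_\Gamma(T)=\{y\in\Z\mid y+e\subseteq T\mbox{ for some }e\in\Gamma\},\qquad
\lambda(\Gamma)=\sup_T\frac{\#Y_\Gamma(T)}{\#T},\]
the supremum being over windows. We call $\lambda(\Gamma)$ the {\em rate} of $\Gamma$ and often write $Y$ for $Y_\Gamma$. The rate is invariant under translations and reflections. It is also invariant under dilations, since for a family lying in $h\Z$ the residue classes of $T$ modulo $h$ contribute separately.

\begin{lemma}\label{l:count}
Let $\alpha$ be a one-orbit permutation with jump graph $\Gamma$.
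\begin{enumerate}
\item[(a)] We have $p_\alpha(T)\leq\#Y_\Gamma(T)+q$ for every window $T$.
\item[(b)] Let $F$ be a set of lengths, and let $\Gamma_F$ consist of the edges with lengths in $F$. Suppose that for some $\delta>0$ and each $d\in F$, the jumps of $f_d$ are at least $\delta$ apart in $G$. Then there is a window $T_0$ such that $p_\alpha(T)\geq\#Y_{\Gamma_F}(T)$ for all $T\supseteq T_0$.
\item[(c)] We have $\lim p^*_\alpha(n)/n=\lambda(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{pf}
As a function of $\omega$, the $T$-pattern jumps exactly at the cuts in $-Y_\Gamma(T)$. A circle with $m$ jumps carries at most $\max(m,1)$ patterns. This proves (a).

For (b), assume that $\delta<1/2$ and choose $T_0$ so that points with equal $T_0$-patterns are less than $\delta$ apart. Suppose that $x^+$ and $y^+$ have the same $T$-pattern, where $x\neq y$ lie in $-Y_{\Gamma_F}(T)$. Then one of the arcs between them, say $[x^+,y^+]$, is shorter than $\delta$. The relation between some $t,t+d\in T$ with $d\in F$ jumps at $y$, and it has no other jump on this arc. So it distinguishes $x^+$ from $y^+$, a contradiction.

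The upper bound in (c) follows from (a). For the lower bound, fix $T$ and let $F$ be the finite set of lengths lying in $T-T$. Apply (b) to the union of $T_0$ and many distant translates of $T$.
\end{pf}

\begin{example}\label{e:k}{\rm
Let $k\geq2$, $q=1$, and let $\theta$ be slightly greater than $1/k$. The arc $I=[0^+,k^-]$ is then disjoint from $RI$. In the increasing permutation, exchange the entries $n$ and $n+1$ whenever $n^+\in I$. The result is a one-orbit permutation whose only edges are $\{0,1\}$ and $\{k,k+1\}$. A maximal run of $l+1$ consecutive integers in $T$ contributes at most $l+\min(l,k)\leq\frac{2k}{k+1}(l+1)$ elements to $Y(T)$, with equality for $T=\{0,\ldots,k\}$. So the rate is $2-\frac2{k+1}$.}
\end{example}

\section{Graphs of rate less than two}

We first consider finite families, using the standard reduction to cycles in a de Bruijn graph.

\begin{lemma}\label{l:per}
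Let $\Gamma$ be a finite non-empty family. For every non-empty periodic set $T\subseteq\Z$, the ratio of the densities of $Y(T)$ and $T$ is at most $\lambda(\Gamma)$, and equality holds for some such $T$. In particular, $\lambda(\Gamma)$ is rational, and there are windows $T_n$ with $\#T_n=n$ and $\#Y(T_n)\geq\lambda(\Gamma)n-O(1)$.
\end{lemma}
\begin{pf}
Let all members of $\Gamma$ lie in $[0,m]$, $m\geq1$. Consider the directed graph whose vertices and arrows are the binary words of lengths $m$ and $m+1$ respectively. A set $T$ is a walk whose arrow at time $y$ is the characteristic word of $T$ on $y+[0,m]$. Give this arrow cost $1$ if $y\in T$ and gain $1$ if $y\in Y(T)$, and $0$ otherwise.

Finite sets and periodic sets give closed walks, which split into simple cycles. The only simple cycle of cost $0$ is the loop at $0^m$, and its gain is $0$. So all the ratios in question are bounded by the greatest ratio of gain to cost among the other simple cycles. A best cycle gives a periodic set attaining this bound. Take $n$ consecutive elements of that set as $T_n$.
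\end{pf}

Call a graph on $\Z$ {\em admissible} if its rate is less than $2$ and each of its lengths $d$ belongs to exactly two edges, whose left ends differ by $k_dd$ for some integer $k_d\geq1$. We denote the set of these two left ends by $E_d$.

\begin{lemma}\label{l:two}
A jump graph of rate $\lambda<2$ is admissible. For each length $d$ we have $q\mid k_dd$ and $\lambda\geq2k_d/(k_d+1)$.
\end{lemma}
\begin{pf}
The window $\{0,d\}$ shows that $f_d$ has fewer than four jumps. Their number on each circle is even, so there are two, and they are congruent modulo $q$. If they were not congruent modulo $d$, the window $\{0,d,\ldots,nd\}$ would give $\#Y\geq2n$ for every $n$, which is impossible. Finally, this window does give $\#Y\geq2n$ for $n=k_d$.
\end{pf}

In an admissible graph, the ends of the two edges of length $d$ are called the {\em vertices of $d$}. They are all congruent modulo $d$. If $k_d=1$, the two edges share a vertex, the {\em centre} of $d$, and we call $d$ {\em central}.

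If $0$ is a vertex of $d$, we can give $d$ a sign so that its edges are $\{0,d\}$ and $\{id,(i+1)d\}$, where $|i|=k_d$. We call $i$ the {\em offset} of $d$. It equals $-1$ exactly when $0$ is the centre of $d$. In this notation,
\begin{equation}\label{rule}
t,\ t+d\in T\ \Longrightarrow\ t,\ t-id\in Y(T).
\end{equation}

\begin{lemma}\label{l:square}
Let $a<b$ be lengths of an admissible graph, with $b\neq k_aa$. Let $\mu$ be the number of pairs consisting of an edge of length $a$ and an edge of length $b$ which meet. Then the rate is at least $2-\mu/4$. In particular, $a$ and $b$ have a common vertex.
\end{lemma}
\begin{pf}
The set $Y(\{0,a,b,a+b\})$ contains the four-element sets $\{0,b\}-E_a$ and $\{0,a\}-E_b$. A common element of these sets gives an equality $u+\varepsilon a=v+\varepsilon'b$ with $u\in E_a$, $v\in E_b$ and $\varepsilon,\varepsilon'\in\{0,1\}$. There are $\mu$ such equalities.
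\end{pf}

\begin{lemma}\label{l:inf}
An infinite admissible graph has a point which is a vertex of every length and the centre of all but finitely many lengths.
\end{lemma}
\begin{pf}
By Lemma \ref{l:square}, a given length shares a vertex with all sufficiently large lengths. So some point, say $0$, is a vertex of infinitely many lengths $b$. The other vertices of such a $b$ have absolute value at least $b$. Applying Lemma \ref{l:square} to an arbitrary length $a$ and a large $b$ of this kind, we see that $0$ is a vertex of $a$.

Suppose that infinitely many lengths are not centred at $0$. Choose three of them, $d_1,d_2,d_3$, each much greater than the absolute values of the vertices of the preceding ones, and give them signs as above. For $T=\{0,d_1\}+\{0,d_2\}+\{0,d_3\}$, rule \eqref{rule} gives seven elements of $Y(T)$ inside $T$ and twelve outside. Since $19>2\#T$, this is a contradiction.
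\end{pf}

The next lemma repeats an argument from \cite{afks}.

\begin{lemma}\label{l:semi}
For each circle of $\Omega$, the set $M$ of all $i\geq1$ such that $f_{iq}$ is constant on this circle is closed under addition.
\end{lemma}
\begin{pf}
Let $i,j\in M$. By transitivity, the constant values of $f_{iq}$ and $f_{jq}$ are both equal to the value of $f_{ijq}$. By transitivity again, $f_{(i+j)q}$ takes only this value on the circle.
\end{pf}

Let $\Gamma^+$ be obtained from $\Gamma$ by deleting the edges containing $0$ and adding the singleton $\{0\}$. Write $Y^+=Y_{\Gamma^+}$. Then $Y^+(T)=Y(T)\cup T$, so $\lambda(\Gamma)\leq\lambda(\Gamma^+)$. In the other direction, if $e$ is a length centred at $0$, then
\begin{equation}\label{double}
Y(T+\{0,e\})\supseteq Y^+(T)+\{0,e\}.
\end{equation}
This inclusion uses only the edges of length $e$ and those not containing $0$.

\begin{theorem}\label{t:lin}
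If the jump graph of a one-orbit permutation $\alpha$ has rate $\lambda<2$, then $\lambda$ is rational and $p^*_\alpha(n)=\lambda n+O(1)$.
\end{theorem}
\begin{pf}
The upper bound is Lemma \ref{l:count}(a). If $\Gamma$ is finite, the rest follows from Lemmas \ref{l:count}(b) and \ref{l:per}.

Let $\Gamma$ be infinite, and let $0$ be the point from Lemma \ref{l:inf}, so that $\Gamma^+$ is finite. Central lengths are divisible by $q$, so the semigroup $M$ of the circle containing the cut $0$ has infinite complement. Hence $M\subseteq r\Z$ for some $r\geq2$, and all positive $e\equiv q\pmod{rq}$ are lengths. Therefore infinitely many lengths $e$ centred at $0$ have $e\theta$ at distance more than $1/4$ from $\Z$. These lengths, together with the finitely many not centred at $0$, form a set $F$ satisfying the hypothesis of Lemma \ref{l:count}(b).

Take the windows $T_n$ of Lemma \ref{l:per} for $\Gamma^+$. For a sufficiently large $e\in F$, inclusion \eqref{double} gives
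\[p_\alpha\bigl(T_0\cup(T_n+\{0,e\})\bigr)\geq2\#Y^+(T_n)\geq2n\lambda(\Gamma^+)-O(1).\]
This window has at most $2n+\#T_0$ elements. So $\lambda=\lambda(\Gamma^+)$, and both assertions follow.
\end{pf}

\section{Proof of the structure theorem: first step}

This section and the next two are devoted to the following result.

\begin{theorem}\label{t:str}
If $\alpha$ is aperiodic and $\liminf p^*_\alpha(n)/n<2$, then some shift of $\alpha$ is a one-orbit permutation.
\end{theorem}

The strict inequality is necessary, as we see from a sparse word of the kind considered in \cite{kz}.

\begin{example}\label{e:sparse}{\rm
In the increasing permutation, exchange the entries $3^k$ and $3^k+1$ for all $k\geq0$. No shift of the resulting aperiodic permutation is a one-orbit permutation, since the rows of the latter are uniformly recurrent. Let $\#T=n$ and $\min T=0$. The $T$-pattern at $x\geq0$ is determined by the set of $t\in T$ for which $x+t$ is a power of $3$. At most $n+1$ such sets have fewer than two elements. For any other such set, let $t$ be its greatest element and $x+t=3^k$. Then $3^{k-1}<t\leq3^k$, so $t\neq0$, and $t$ determines $x$. Hence $p^*_\alpha(n)\leq2n$.}
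\end{example}

Fix $\alpha$ as in Theorem \ref{t:str}. Since $p^*_\alpha$ is non-decreasing and $2K/(K+L)\to2$ as $K\to\infty$, we have

\begin{claim}\label{c:crit}
There is no $L$ with the following property: for every $K$ there is $C$ such that $p^*_\alpha(C+(K+L)j)\geq2Kj$ for all $j$.
\end{claim}

Call a pattern {\em legal} if it occurs in $\alpha$ at infinitely many positions. For a fixed window, only finitely many positions carry an illegal pattern. Let $X$ be the compact shift-invariant set of linear orders on $\Z$ all of whose patterns are legal. By compactness, every legal pattern extends to an element of $X$.

Recording the $[0,L]$-patterns at all positions maps $X$ onto a two-sided subshift $X_L$ on a finite alphabet. Its number of $T$-patterns satisfies $p_{X_L}(T)\leq p_\alpha(T+[0,L])$.

\begin{claim}\label{c:min}
Every subshift $X_L$ is minimal.
\end{claim}
\begin{pf}
Otherwise some finite word occurs in $X_L$ but is avoided by one of its points. Let $z\in\{0,1\}^\N$ mark the occurrences of this word in the sequence of $[0,L]$-patterns of $\alpha$. Then $z$ contains infinitely many $1$'s and arbitrarily long runs of $0$'s. Also, $z_n$ is determined by $\alpha_n\cdots\alpha_{n+L'}$ for a fixed $L'$.

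Let $T$ be a window with $[0,K)\subseteq T\subset\N$, and let $N>\max T$. The word $0^N1$ occurs in $z$ infinitely often. So it has two occurrences, ending at $x<x'$, such that $z_{x+t}=z_{x'+t}$ for $|t|\leq N$. Since $z$ is not ultimately periodic, $z_{x+D}\neq z_{x'+D}$ for some $D>N$. Put $T'=T\cup(D+[0,K))$.

For $0\leq i<K$, the positions $x-i$ and $x'-i$ carry different $T'$-patterns but the same $T$-pattern, whose first $1$ is at $i$. Moreover, the zero $T$-pattern has at least $K+1$ extensions to $T'$, because $0^{D+K}1$ occurs in $z$. Thus $p_z(T')\geq p_z(T)+2K$. Repeating this step $j$ times gives $p^*_\alpha((K+L')(j+1))\geq2Kj$, contrary to Claim \ref{c:crit}.
\end{pf}

If all the subshifts $X_L$ are finite, each is a periodic orbit, and all rows of $\alpha$ are ultimately periodic. We exclude this case first.

\section{Proof of the structure theorem: periodic case}

Suppose that every row of $\alpha$ is ultimately periodic.

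\begin{claim}\label{c:adj}
There is no $q$ such that $\gamma_q$ is ultimately $q$-periodic.
\end{claim}
\begin{pf}
Otherwise, after a shift, all the subpermutations $(\alpha_{qn+r})_{n\in\N}$ are monotonic. Adapting a notion from \cite{afks,ff}, call two of them, $\chi$ and $\psi$, {\em adjusted} if for some $P>0$ and all large $x,y$ we have $\psi_x<\chi_y\Leftrightarrow\psi_{x+P}<\chi_{y+P}$. Since $\alpha$ is aperiodic, some $\chi$ and $\psi$ are not adjusted. An increasing and a decreasing subpermutation are always adjusted, so by symmetry we assume that both increase.

For $d\in\Z$, the set $S_d=\{x\mid\psi_x<\chi_{x+d}\}$ is ultimately periodic, say with period $P$. If $S_d$ is infinite, then every large $x$ has some $x'\in S_d\cap[x,x+P)$, and
\[\psi_x\leq\psi_{x'}<\chi_{x'+d}<\chi_{x+d+P}.\]
So $S_{d+P}$ is cofinite. Similarly, if $S_d$ has infinite complement, then $S_{d-P}$ is finite. If one of these sets were finite and another cofinite, then for large $x,y$ monotonicity would fix the relation between $\psi_x$ and $\chi_y$ for all but finitely many differences $y-x$. Then $\chi$ and $\psi$ would be adjusted. Hence the sets $S_d$ are all finite or all cofinite. Exchanging $\chi$ and $\psi$ if necessary, we assume that they are all finite.

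No $\psi_x$ exceeds all of $\chi$, since $\chi$ and $\psi$ are not adjusted. So $u(d)=\max S_d$ is defined for large $d$, does not decrease, and tends to infinity. Given $m$, we can therefore choose $b_1<\cdots<b_m$ so that the $m^2$ numbers
\[x_{a,j}=u(b_j-a)-a\qquad(0\leq a<m,\ 1\leq j\leq m)\]
are positive and distinct. Now $x_{a,j}$ is the last $x$ for which $\psi_{x+a}<\chi_{x+b_j}$. Hence these $m^2$ values of $x$ give different patterns on the $2m$ entries $\psi_{x+a}$, $\chi_{x+b_j}$. So $p^*_\alpha(2m)\geq m^2$ for all $m$, a contradiction.
\end{pf}

Let $\Zh$ be the profinite completion of $\Z$. The periodic tail of $\gamma_d$ defines a continuous map $f_d:\Zh\to\{<,>\}$. For $x\in\Zh$, let $\prec_x$ be the order on $\Z$ in which the relation between $n$ and $n+d$ is $f_d(x+n)$. Its $T$-pattern occurs in $\alpha$ and depends only on $x$ modulo some integer. Let $p(T)\leq p_\alpha(T)$ be the number of these patterns.

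Call $x$ {\em regular} if $\prec_x$ is monotonic on $Q\Z$ for some $Q\geq1$, that is, if $f_Q$ is constant on $x+Q\Zh$. A regular point has a well-defined {\em direction}, increasing or decreasing, and the points of each direction form an open set. The other points are {\em singular}. Singular points exist, since otherwise compactness would give a number $q$ forbidden by Claim \ref{c:adj}.

\begin{claim}\label{c:nd}
The closed set of singular points is nowhere dense.
\end{claim}
\begin{pf}
Suppose that it contains a coset of $Q\Zh$. Then $f_Q$ is not constant on this coset, so there are singular points $h_1,h_2$ whose orders differ on $\{0,Q\}$. Given $T\supseteq\{0,Q\}$, take $t>\max T$ such that the $T$-pattern depends only on $x$ modulo $t$. The map $f_t$ takes both values on each of the cosets $h_i+t\Zh$, so $p(T\cup\{t\})\geq p(T)+2$. Iterating, we get $p^*_\alpha(n)\geq2n-2$ for all $n$, a contradiction.
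\end{pf}

Call a window {\em two-sided} if it contains $0$, a positive number and a negative number.

\begin{claim}\label{c:step}
For every $Q$ there are a non-zero $t\in Q\Z$ and a multiple $Q'>|t|$ of $Q$ such that $p(T\cup\{t\})\geq p(T)+2$ for every two-sided window $T\subset Q'\Z$.
\end{claim}
\begin{pf}
We shall use the following fact.
\begin{quote}
$(*)$ If $\prec_x$ is monotonic on $N\Z$, and $t$ lies between two elements of $N\Z$ in this order, then $x+t$ is regular and has the same direction as $x$.
\end{quote}
Indeed, suppose that the direction is increasing and $s\prec_xt\prec_xs'$ with $s,s'\in N\Z$. Take a multiple $m>s'-s$ of $N$ which is a period of the $\{s,t,s'\}$-pattern. Then for all $j$
\[t+jm\prec_xs'+jm\prec_xs+(j+1)m\prec_xt+(j+1)m.\]

Fix a singular point $h$, and put $U=h+Q\Zh$. Replacing $Q$ by a multiple, we may assume that each direction occurring in $U$ occurs arbitrarily close to $h$. Replacing it once more, we may also assume that for each of these directions some order $\prec_x$ is monotonic in this direction on all of $Q\Z$.

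We shall find $t$ and regular points $x,y\in U$, and then take a multiple $Q'>|t|$ of $Q$ such that $\prec_x$ and $\prec_y$ are monotonic on $Q'\Z$. It suffices that their patterns on $T\cup\{t\}$ be different and not monotonic. Indeed, each of them extends a monotonic $T$-pattern which also has a monotonic extension. Note that $\min T<t<\max T$, so a pattern in which $t$ is the greatest or the least element is not monotonic.

Suppose first that both directions occur in $U$, and put $t=Q$. By Claim \ref{c:nd} and Baire's theorem, there is $z\in U$ such that all the points $z+jQ$, $j\in\N$, are regular. Every tail of this sequence is dense in $U$. So it contains an increasing point $x$ with $x+t$ decreasing, and a decreasing point $y$ with $y+t$ increasing. Their patterns differ on $T$, and by $(*)$ the element $t$ is extreme in both.

Suppose now that only one direction, say the increasing one, occurs in $U$. By Claim \ref{c:nd}, there is $t\in Q\Z$ such that $x=h-t$ is regular. Let $\prec_x$ increase on $N\Z$, where $Q\mid N$; we shall take $Q'$ divisible by $N$. By $(*)$, the element $t$ lies above all of $N\Z$ or below all of $N\Z$. This is unaffected if we change $t$ by a multiple of $N$, keeping $x=h-t$. So we may take $t>0$ in the first case and $t<0$ in the second. Then $t$ is extreme in the pattern of $x$, and this pattern increases on $\{0,t\}$.

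Since $h$ is singular, $f_{|t|}$ takes both values on $h+t\Zh\subseteq U$. By Claim \ref{c:nd}, some regular $y$ in this coset has an order decreasing on $\{0,t\}$. This order increases on $T$, so $y$ is as required.
\end{pf}

By Claim \ref{c:step} and induction on $n\geq3$, every group $Q\Z$ contains a two-sided window $T$ with $\#T=n$ and $p(T)\geq2n-5$. This contradicts our assumption on $\alpha$, and the periodic case is excluded.

\section{Proof of the structure theorem: aperiodic case}

Now some subshift $Z=X_L$ is infinite. Recall that a dynamical system is {\em null} if its topological sequence entropy is zero along every sequence. A subshift has this property if its maximal pattern complexity is subexponential. The function $p^*_Z$ is submultiplicative and $p^*_Z(n)\leq p^*_\alpha((L+1)n)$, so $\frac1n\log p^*_Z(n)\to0$, and $Z$ is null. We use the following theorem of Huang, Li, Shao and Ye.

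\begin{theorem}{\rm\cite[Theorem 4.3]{hlsy}}
A minimal null system is an almost one-to-one extension of an equicontinuous system.
\end{theorem}

Thus there are a compact metrizable abelian group $G$, an element $g$ generating a dense subgroup, and a continuous surjection $\pi:Z\to G$ which turns the shift into the translation by $g$ and has a one-point fibre. Since $Z$ is infinite, so is $G$. Fix an invariant metric on $G$.

Let $B\subset G$ be the closed set of points whose fibre contains words with different letters at $0$. Outside $B$, the letter at $0$ is a locally constant function $f$ on $G$. If $z$ is alone in its fibre, then the orbit of $\pi z$ avoids $B$, and $z_n=f(\pi z+ng)$ for all $n$. The idea of bounding $B$ by means of pattern complexity and then identifying $G$ is due to Le, Pavlov and Schlortt \cite{lps}. The next two claims adapt it to windows made of long intervals.

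\begin{claim}\label{c:B}
The set $B$ is finite and lies in one orbit.
\end{claim}
\begin{pf}
Otherwise, for every $K$ there are $b_1,b_2\in B$ such that the $2K$ points $b_i-jg$, $0\leq j<K$, are distinct. Let $\delta$ be the least distance between them. Choose a window $T_0$ so that words of $Z$ which agree on $T_0$ have images less than $\delta$ apart.

Let $T\supseteq T_0$. The set $U=G\setminus\bigcup_{t\in T}(B-tg)$ is open and dense, so for some $D$ it contains all the points $b_i-(D+j)g$. The fibre over each of these points carries a single $T$-pattern, and these $2K$ patterns are distinct. The fibre over $b_i-(D+j)g$ also contains two words which differ at $D+j$. Hence $p_Z(T\cup(D+[0,K)))\geq p_Z(T)+2K$. Iterating, we contradict Claim \ref{c:crit}.
\end{pf}

\begin{claim}\label{c:G}
The pair $(G,g)$ has the form considered in Section \ref{s:rot}, and $f$ has a jump.
\end{claim}
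\begin{pf}
Let $G_0$ be the component of zero. Suppose that the profinite group $G/G_0$ is infinite. Then for every $K$ there is a continuous homomorphism $G\to\Z/Q\Z$ taking $g$ to $1$, with $Q\geq K$. Its composition with $\pi$ is determined by the pattern on some window $T_0$. For $z\in Z$, one of the words $(z_{r+Qn})_{n\in\N}$ is not ultimately periodic. By Theorem \ref{t:kz}, for each $j$ it has at least $2j$ patterns on some window $S$ of size $j$. So $z$ has at least $2Kj$ patterns on $T_0\cup(QS+[0,K))$ at the positions $r+Qn-i$, $0\leq i<K$. This contradicts Claim \ref{c:crit}. Hence $G/G_0$ is a finite cyclic group, of order $q$ say.

Since $Z$ has no periodic points, $f$ is not constant on some component of $G$. This component is disconnected by the finite set $B$. The dual group of $G_0$ is countable and torsion-free, so it embeds in $\mathbb R$. Hence some continuous homomorphism $\mathbb R\to G_0$ has a dense image $H$. Each coset of $H$ in our component is connected and dense in it, so it must meet $B$. Therefore $H$ has finite index in the divisible group $G_0$, that is, $H=G_0$. By the open mapping theorem, $G_0$ is a non-trivial compact quotient of $\mathbb R$, and thus a circle. Being divisible and open, it is a direct factor of $G$.
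\end{pf}

Translate $\pi$ so that $B\subset\Z g$. Then $f$ extends to a continuous map on $\Omega$. By Lemma \ref{l:inj}, its coding identifies $\Omega$ with a minimal subshift. This subshift contains the words which are alone in their fibres, so it equals $Z=X_L$.

In the same way, $X_{L'}$ is identified with some space $\Omega'$ for each $L'>L$. The projection $X_{L'}\to X_L$ is then a coding of $\Omega'$ with infinite image, so it is injective by Lemma \ref{l:inj}. Hence $X\to X_L$ is a homeomorphism. Thus $X$ is the family $\{\prec_\omega\mid\omega\in\Omega\}$ of a one-orbit permutation whose patterns are exactly the legal ones. By Lemma \ref{l:count}(c), its jump graph $\Gamma$ has rate less than $2$. By Lemma \ref{l:inf}, some finite set $V$ meets all the edges.

It remains to pass from $X$ to $\alpha$ itself. Divide $\Omega$ into arcs shorter than $1/4$ by finitely many cuts, including those in $V$. Choose $J=[-m,m]$ so that the $J$-pattern of $\prec_\omega$ determines the arc containing $\omega$, and so that $\Gamma$ has a length $d\leq2m$.

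\begin{claim}\label{c:pair}
There is $n_0$ such that for all $v\geq u\geq n_0$ the restriction of $\alpha$ to $(u+J)\cup(v+J)$ is legal.
\end{claim}
\begin{pf}
Otherwise there are pairs $(u_k,v_k)$ with illegal restrictions and $u_k\to\infty$. The differences $D_k=v_k-u_k$ tend to infinity, since a fixed window is illegal at only finitely many positions.

Fix $K$ and put $I=J+[0,K)$. Take $T_0\supseteq I$ as in Lemma \ref{l:count}(b) with $F=\{d\}$. Enlarge it so that $\omega,R\omega,\ldots,R^{K-1}\omega$ have distinct $T_0$-patterns for every $\omega$. Put $T_k=T_{k-1}\cup(D_k+I)$. Passing to a subsequence, we may assume that $D_k+I$ lies to the right of $T_{k-1}$, and that the pattern of $\alpha$ on $T_{k-1}-[0,K)$ at the position $u_k$ is legal.

Consider the $T_j$-patterns of $\alpha$ at the positions $u_k-i$, where $1\leq k\leq j$ and $0\leq i<K$. Such a pattern is legal on $T_{k-1}$ and illegal on $T_k$, so it determines $k$. Its restriction to $T_0$ then determines $i$. This gives $Kj$ illegal patterns. Each interval $D_k+I$ contains at least $K$ pairs at distance $d$, so Lemma \ref{l:count}(b) gives $Kj$ legal patterns as well. Since $\#T_j=\#T_0+(K+2m)j$, this contradicts Claim \ref{c:crit}.
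\end{pf}

For $u\geq n_0$, the $J$-pattern of $\alpha$ at $u$ determines an arc of our partition. Let $A_u$ be its image under $R^{-u}$. By Claim \ref{c:pair}, for $v>u\geq n_0$ there is a point $\omega_{uv}\in A_u\cap A_v$ whose order agrees with $\alpha$ on $\{u,v\}$. All the arcs $A_u$ meet $A_{n_0}$, so they lie in one arc shorter than $3/4$, where they are pairwise intersecting closed intervals. By Helly's theorem and compactness, they have a common point $\omega$.

The relation between $u$ and $v$ jumps at a cut $x$ only if $\{u+x,v+x\}\in\Gamma$. In that case $u+x\in V$ or $v+x\in V$, so $x$ is not interior to the arc $A_u\cap A_v$. Hence this relation is the same at $\omega$ and at $\omega_{uv}$. So $\alpha$ agrees with $\prec_\omega$ on $[n_0,\infty)$, and Theorem \ref{t:str} is proved.

\section{Possible rates: the lowest values}

\begin{theorem}\label{t:low}
Let the jump graph of a one-orbit permutation $\alpha$ have rate $\lambda<3/2$. Then either $\lambda=4/3$, or $\lambda=1$ and $\alpha$ is quasi-Sturmian.
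\end{theorem}
\begin{pf}
By Lemma \ref{l:two}, all $k_d$ are at most $2$. We first show that any two lengths $a<b$ have a common centre. By Lemma \ref{l:per}, we may test their four edges on periodic sets.

Let $b\neq2a$. Then $\mu\geq3$ in Lemma \ref{l:square}. If $a$ and $b$ have just one common vertex, it must be the centre of both. Suppose that they have two. These differ by a common multiple of $a$ and $b$ which is at most $3a$, and hence equal to $3a$. So $b\in\{3a/2,3a\}$, and we may assume that $E_a=\{0,2a\}$ and that the common vertices are exactly $0$ and $3a$. Since $\mu\geq3$, one of them is the centre of $b$; by reflection, let it be $0$. For $T=\{0,a\}+(a+b)\Z$, the set $Y(T)$ contains the three distinct classes $0,a,-2a$ modulo $a+b$. So $\lambda\geq3/2$, a contradiction.

Let $b=2a$. The set $Y(\{0,a,2a\})$ contains $(\{0,a\}-E_a)\cup(-E_b)$ and has at most four elements. Hence the vertices of $a$ and $b$ are congruent modulo $a$, and we may rescale to $a=1$, $b=2$. Up to translation, the same bound leaves two possibilities:
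\[E_1=\{0,2\},\ E_2\in\bigl\{\{-1,1\},\{0,2\}\bigr\};\qquad\mbox{or}\qquad
E_1=\{-1,0\},\ E_2\cap\{-2,-1,0\}\neq\emptyset.\]
For $T=\{0,1\}+3\Z$, the set $Y(T)$ contains the two classes $-E_1$ and the two classes $1-E_2$ modulo $3$. It cannot contain all three classes, so $E_2\equiv\{0,1\}\pmod3$. This excludes the first possibility. In the second it leaves $E_2=\{-2,0\}$, $\{0,4\}$ or $\{-6,-2\}$. For the last two sets, $\#Y(\{0,1,2,3\})\geq6$. So $E_2=\{-2,0\}$, and $0$ is a common centre.

Thus either $\Gamma$ has a single length $d$ with $k_d=2$, or all lengths have the same centre, say $0$. In the first case $\lambda=4/3$ by Example \ref{e:k}.

In the second case $Y(T)\subseteq T$, with equality for $T=\{0,d\}$ when $d$ is a length. So $\lambda=1$. All edges lie in $q\Z$ by Lemma \ref{l:two}. Shift $\alpha$ so that $\omega_0$ lies on the circle of the cut $0$. If $i$ and $j$ are not both divisible by $q$, their relation has no jump on this circle, so $\gamma_{ij}=\gamma_{i+q,j+q}$. Consequently $\alpha_0\alpha_q\alpha_{2q}\cdots$ is aperiodic. For $T\subset q\Z$, the $T$-pattern has at most $\#T$ jumps on this circle and so takes at most $\#T$ values there. By Theorem \ref{t:afks}, the permutation $\alpha_0\alpha_q\alpha_{2q}\cdots$ is Sturmian.
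\end{pf}

\section{Possible rates: discreteness}

\begin{theorem}\label{t:disc}
For each $\varepsilon>0$, jump graphs have only finitely many rates not exceeding $2-\varepsilon$.
\end{theorem}

Suppose that there is a sequence of jump graphs $\Gamma$ with pairwise distinct rates not exceeding $2-\varepsilon$. We omit the index and pass to subsequences freely. Boundedness and limits refer to this sequence, and assertions about $\Gamma$ are meant for all sufficiently late terms.

By Lemma \ref{l:two}, all $k_d$ are bounded by a constant $K$, and all lengths lie in $(q/K!)\Z$. Call a length {\em inner} if it is divisible by $q$, and {\em outer} otherwise. Outer lengths are not central.

A set of lengths, chosen for each graph, is {\em coherent} if the ratios of its elements belong to a fixed finite set. If it is not coherent, then along a subsequence it contains pairs $a,b$ with pairwise distinct ratios. We call such $a$ and $b$ {\em independent}. They have a common vertex by Lemma \ref{l:square}, and the numbers $sa+tb$ with bounded integers $s,t$ are all distinct. The {\em shape} of a family is its class up to translation and dilation; the rate depends only on the shape.

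\begin{claim}\label{c:shape}
Let $h$ be the greatest common divisor of a coherent set of lengths. The edges with these lengths lie in one class modulo $h$, and the graph they form has finitely many possible shapes.
\end{claim}
\begin{pf}
The lengths are at most $Ch$ for a constant $C$. Fix $m>2C/\varepsilon$ and let $T=\{0,h,\ldots,(m-1)h\}$. Each edge contributes at least $m-C$ elements to $Y(T)$. Since $2(m-C)>(2-\varepsilon)m$, any two of these contributions meet. So the left ends of the edges are congruent modulo $h$ and less than $mh$ apart.
\end{pf}

\begin{claim}\label{c:nc}
The set of non-central lengths is coherent.
\end{claim}
\begin{pf}
Suppose that it contains independent $a,b$. Move a common vertex to $0$, give $a,b$ signs, and let $i,j$ be their offsets, so that $2\leq|i|,|j|\leq K$.

If $i+j\neq-1$, fix $m>2/\varepsilon$ and take $T=\{0,a\}+\{0,\ldots,m-1\}(a+b)$. Rule \eqref{rule} gives at least $m-1$ elements $sa+tb$ of $Y(T)$ on each of the four distinct lines $s-t=0,\,-i,\,1,\,1+j$. So the rate is at least $2-2/m$, a contradiction.

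If $i+j=-1$, we may assume that $i\geq2$ and $j\leq-3$. For $T=\{0,a,2a\}+\{0,b,2b\}$, each of the two lengths contributes twelve elements to $Y(T)$ by \eqref{rule}, and only $0,a,b,a+b$ are common. So $\#Y(T)\geq20>2\#T$, again a contradiction.
\end{pf}

As the rates are distinct, Claim \ref{c:shape} shows that the set of all lengths is not coherent along any subsequence. By Claim \ref{c:nc}, there is a central length, and it is inner. If $d$ is inner and $f_d$ jumps on a circle, then so does $f_q$, by Lemma \ref{l:semi}. Hence $q$ is a length, and all edges of inner lengths lie in one class modulo $q$. We take this class to be $q\Z$ and denote its circle by $\Omega_0$. On each of the other circles $f_q$ is constant.

\begin{claim}\label{c:link}
Let $r\not\equiv0\pmod q$. Suppose that there are exactly $j\geq1$ integers $b\equiv r\pmod q$ such that $\{x,x+b\}\in\Gamma$ for some $x\in q\Z$. Then $j$ is bounded, these integers form a progression of difference $q$, and all inner lengths are at most $jq$. If moreover $j=1$ and $q$ is centred at $0$, then $\{0,b\}\in\Gamma$.
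\end{claim}
\begin{pf}
The number $j$ is bounded by Claim \ref{c:nc}. All the orders $\prec_\omega$, $\omega\in\Omega_0$, are monotonic on $r+q\Z$ in the same direction, say increasing. So the sets $\{\omega\in\Omega_0\mid0\prec_\omega b\}$ increase with $b\in r+q\Z$. They differ from both $\emptyset$ and $\Omega_0$ exactly for our $j$ integers. Hence these integers are $b,b+q,\ldots,b+(j-1)q$, and
\[x+b-q\prec_\omega x\prec_\omega x+b+jq\qquad(x\in q\Z,\ \omega\in\Omega_0).\]
It follows that $x\prec_\omega x+d$ for every multiple $d\geq(j+1)q$ of $q$, so no such $d$ is a length.

Let $j=1$ and let $q$ be centred at $0$. The two jumps of $f_q$ go in opposite directions. So $0$ lies above both $q$ and $-q$ in one of the orders $\prec_{0^\pm}$, and below both in the other. In the former $b\prec q\prec0$, and in the latter $0\prec-q\prec b$. Thus $\{0,b\}\in\Gamma$.
\end{pf}

We now distinguish two cases. In each we show that $\Gamma^+$ has finitely many shapes and that $\lambda(\Gamma)=\lambda(\Gamma^+)$. This contradicts the choice of the sequence.

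\medskip
{\em Case 1: the ratios $d/q$ for inner lengths $d$ are bounded.} Since the set of all lengths is not coherent, some outer length $b$ has $b/q\to\infty$. By Claim \ref{c:nc}, the same holds uniformly for all non-central lengths. In particular $q$ is central, and we put its centre at $0$.

The lengths $q$ and $b$ have a common vertex, so Claim \ref{c:link} applies. In it $j=1$, since two outer lengths differing by $q$ would contradict Claim \ref{c:nc}. Therefore $q$ is the only inner length, and $0$ is a vertex of $b$. By Claim \ref{c:shape}, the family $\Gamma^+$ has finitely many shapes and lies in $h\Z$, where $h/q\to\infty$. Applying \eqref{double} with $e=q$ to windows $T\subset h\Z$, we get $\lambda(\Gamma)=\lambda(\Gamma^+)$.

\medskip
{\em Case 2: some inner length $d$ has $d/q\to\infty$.} We may assume that the semigroups $M$ of the circles $\Omega_0$ converge pointwise to a set $M_\infty$. If its elements had greatest common divisor $1$, finitely many of them would generate all large integers, whereas $d/q\notin M$. So $M_\infty\subseteq r\Z$ for some $r\geq2$. Thus $iq$ is eventually a length for every fixed $i$ not divisible by $r$.

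In particular, the number of inner lengths tends to infinity. By Lemma \ref{l:square}, an outer length would share a vertex with one of them, and Claim \ref{c:link} would then bound $d/q$. So there are no outer lengths, and we divide the graph by $q$.

Place an edge of length $1$ at $\{0,1\}$. By Claim \ref{c:shape}, the edges of any fixed length stay in a bounded range, and by a diagonal argument we may assume that they are eventually constant. They form an infinite admissible graph $\Gamma_\infty$. Translate all the graphs so that the point given for $\Gamma_\infty$ by Lemma \ref{l:inf} is $0$. Then all large integers not divisible by $r$ are lengths of $\Gamma_\infty$ centred at $0$.

Every length $b$ of $\Gamma$ has the vertex $0$. This is clear when $b$ is bounded. If $b\to\infty$, then $b$ shares a vertex with each of two fixed lengths centred at $0$. Since the vertices of $b$ are at least $b$ apart, this is the same vertex, and so it is $0$.

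The lengths not centred at $0$ form a coherent set. Indeed, let $a,b$ be independent signed lengths of this kind, and let $T=\{0,a,b,a+b\}$. By \eqref{rule}, the set $Y^+(T)$ contains $T$ and four more points. The number of lengths centred at $0$ tends to infinity, so one of them, $e$, is not a difference of two of these eight points. Then \eqref{double} gives $\lambda(\Gamma)\geq2$, a contradiction.

By Claim \ref{c:shape}, we may now assume that $\Gamma^+=h\Gamma^*$, where $h$ is a positive integer and $\Gamma^*$ is a fixed finite family. Let $T^*\ni0$ be a periodic set attaining $\lambda(\Gamma^*)$. Put $T=hT^*$, and let $s$ be the greatest common divisor of the elements of $T$. Each edge of length $d$ lies in $d\Z$, and contributes to $Y(T)$ only if $s\mid d$. Hence $Y^+(T)\subseteq s\Z$.

If $s>1$, fix two primes which are lengths of $\Gamma_\infty$ centred at $0$. One of them, $e$, is not divisible by $s$. Then \eqref{double} and Lemma \ref{l:per} give $\lambda(\Gamma)=\lambda(\Gamma^+)$.

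If $s=1$, then $T=T^*$ is fixed and does not lie in one class modulo $r$. By periodicity, for each $t\in T$ there are arbitrarily large $e$ not divisible by $r$ with $t+e\in T$. So we can choose such an $e$ among the lengths of $\Gamma_\infty$ centred at $0$, and finitely many of them serve all $t$. These are eventually lengths of $\Gamma$ centred at $0$. Thus a finite subgraph of $\Gamma$ already has $Y(T)=Y^+(T)$, and again $\lambda(\Gamma)=\lambda(\Gamma^+)$. Theorem \ref{t:disc} is proved.

\medskip
Combining Theorems \ref{t:lin}, \ref{t:str}, \ref{t:low} and \ref{t:disc} with Lemmas \ref{l:qs} and \ref{l:count}(c) and Example \ref{e:k}, we obtain our main result. Its implied constants depend on $\alpha$.

\begin{theorem}\label{t:main}
Let $\alpha$ be an aperiodic infinite permutation.
\begin{enumerate}
\item We have $\liminf p^*_\alpha(n)/n<2$ if and only if some shift of $\alpha$ is a one-orbit permutation whose jump graph has rate $\lambda<2$. In this case $p^*_\alpha(n)=\lambda n+O(1)$.
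\item The numbers $\lambda$ arising in this way form an increasing sequence of rationals tending to $2$. It begins with $1,\frac43,\frac32$ and contains $2-\frac2m$ for every integer $m\geq2$.
\item If $\alpha$ is quasi-Sturmian, then $p^*_\alpha(n)=n+O(1)$. Otherwise $p^*_\alpha(n)\geq\frac43n-O(1)$.
\end{enumerate}
\end{theorem}

Examples \ref{e:k} and \ref{e:sparse} show that the constant $4/3$ and the threshold $2$ cannot be improved. We have not determined whether the sequence in the second statement has any terms other than the numbers $2-2/m$.

\end{document}
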